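# A short proof of the Baddeley–Dereudre theorem on variational estimators for Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baddeley and Dereudre proved two variational equations for canonical, possibly non-hereditary, Gibbs point processes. They deduced that two explicit estimators are strongly consistent and that one of them is asymptotically normal. We derive all of this from one conditional integration by parts. Beyond basic measure theory and probability, we quote only the ergodic theorem. The proof also lowers the moment assumption from three to two and needs no ergodicity.

## 1. Previous work and what is new

The main result of Baddeley and Dereudre [BD], who build on Almeida and Gidas [AG], consists of their Propositions 1, 2, 3 and 5. They are proved as follows.

- The **local variational equation** is an integration by parts.
- The **stationary variational equation** uses a sequence of cut-offs, a boundary-layer estimate and a limit. Dereudre's later exposition [Der] follows the same route.
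- **Consistency** uses two quoted structure theorems. Canonical Gibbs measures are represented as mixtures of grand canonical ones, and these as mixtures of ergodic Gibbs measures.
- **Asymptotic normality** is deduced from the central limit theorem of Jensen and Künsch [JK], under ergodicity and a third moment.

The theorem of [JK] was extended to non-stationary fields in [CJ, CL]. Dedecker [Ded] proved a more general stationary theorem under second moments, by Lindeberg's method. Variational equations have recently been carried over to Gibbs perturbed lattices [CR]. I know of no simpler proof of the result of [BD] in its full generality than the original.

We keep the first integration by parts and replace the other three steps.

1. **The stationary equation needs no limit.** One bump function $\psi$ suffices, because the error term is a multiple of $\int\nabla\psi=0$.
2. **Consistency needs no structure theorem.** The variational equations hold conditionally on the invariant events, so the ergodic theorem applies directly. An elementary conditioning connects this to the invertibility hypothesis of [BD].
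3. **Normality needs no quoted central limit theorem.** One differentiation bounds the distance between the characteristic function and its limit. There is no separate tightness argument or characterisation of the normal law. Random and singular covariances need no special treatment.

The contribution is this proof. The weaker moment assumption could also be obtained by quoting [Ded].

Several ingredients are classical. The observation (2) below is as in [G, Chapter 14]. Deleting the neighbours of a summand is the device of Stein [S], Tikhomirov [T] and Bolthausen [Bo], which also underlies [JK]. We combine it with Gaussian interpolation, used for mixed normal limits in [NNP].

## 2. Setting and statements

The setting is that of [BD]. A configuration $\omega$ is a locally finite subset of $\mathbb R^d$. Write $\omega_C=\omega\cap C$, and let $\mathcal F_C$ be the σ-field generated by $\omega_C$. Put $\Delta=[0,1]^d$.

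**Gibbs measures.** The energies $H_\Lambda$ are indexed by bounded Borel sets, take values in $\mathbb R\cup\{+\infty\}$, and satisfy

$$H_{\Lambda'}(\omega)=H_\Lambda(\omega)+\varphi_{\Lambda,\Lambda'}(\omega_{\Lambda^c})\qquad(\Lambda\subset\Lambda').\tag{1}$$

Call $\omega$ *admissible* if all $H_\Lambda(\omega)$ are finite. Partition functions with admissible boundary conditions are assumed finite and positive. Heredity is not assumed.

Let $P$ be a law carried by admissible configurations.

- $P$ is *canonical Gibbs* if, given $\omega_{\Lambda^c}$ and $|\omega_\Lambda|=k$, the randomly ordered points of $\omega_\Lambda$ have density proportional to $e^{-H_\Lambda}$ on $\Lambda^k$.
- $P$ is *grand canonical* with activity $z>0$ if, given $\omega_{\Lambda^c}$, the configuration $\omega_\Lambda$ has density proportional to $e^{-H_\Lambda}$ with respect to the Poisson process of intensity $z$. Such a $P$ is also canonical.

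**Test functions.** Let $\nabla H(x,\eta)$ be the gradient of $x\mapsto H_\Lambda(\eta\cup x)$, where $\Lambda$ is a neighbourhood of $x$. For each $\eta$, it is assumed to exist at almost every $x$ for which $\eta\cup x$ is admissible.

A *test function* is a measurable $g(x,\eta)$ with two properties for every $\eta$:

- $g(\cdot,\eta)$ is differentiable almost everywhere;
- for each cube $\Lambda=[-a,a]^d$, the function $x\mapsto g(x,\eta)e^{-H_\Lambda(\eta\cup x)}$ is absolutely continuous on almost every axis-parallel segment crossing $\Lambda$.

This is the class $\mathcal C_{\mathcal R}$ of [BD]. A function $f$ is *shift invariant* if $f(x+u,\eta+u)=f(x,\eta)$ for all $u$. It has *range $R$* if $f(x,\eta)=f(x,\eta_{B(x,R)})$. Write

$$\langle f\rangle(\omega)=\sum_{x\in\omega}f(x,\omega\setminus x),\qquad Lg=\nabla g-g\nabla H .$$

Let $\mathcal I_\Gamma$ be the σ-field of events invariant under a group $\Gamma$ of translations.

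**Theorem 1 (variational equations).** *Let $P$ be canonical Gibbs and let $g$ be a test function.*

*(a) If $g$ vanishes for $x$ outside a compact set $K$ and $E\langle|\nabla g|+|g\nabla H|\rangle<\infty$, then*
$$E[\langle Lg\rangle\mid\mathcal F_{K^c}]=0 .$$

*(b) If $P$ is stationary, $H$ and $g$ are shift invariant, and $E\langle 1_\Delta(|g|+|\nabla g|+|g\nabla H|)\rangle<\infty$, then*
$$E[\langle 1_\Delta Lg\rangle\mid\mathcal I_{\mathbb R^d}]=0 .$$

Taking expectations gives Propositions 1 and 2 of [BD]. Indeed, $E\langle f\rangle$ is the integral of $f$ against the reduced Campbell measure. For shift-invariant $f$, $E\langle1_\Delta f\rangle$ is the intensity times the reduced Palm expectation of $f(0,\cdot)$.

**The estimators.** Let $H=\sum_{l=1}^p\theta_lH^l$, where the $H^l$ are shift-invariant energies with gradients as above. Let $P$ be a stationary canonical Gibbs measure for $H$. Take test functions $g_1,\dots,g_p$ of one of two types.

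- **(G) Grid.** The $g_j$ vanish outside a compact set $K$ (in [BD], $K=\Delta$). Put $\Gamma=\mathbb Z^d$.
- **(S) Shift invariant.** The $g_j$ are shift invariant and $E\langle1_\Delta|g_j|\rangle<\infty$. Put $K=\Delta$ and $\Gamma=\mathbb R^d$.

In both cases assume $E\langle1_K(|\nabla g_j|+|g_j\nabla H^l|)\rangle<\infty$ for all $j,l$. With $D=\partial_1+\dots+\partial_d$ and $\mathcal I=\mathcal I_\Gamma$, define

$$\alpha_{jl}=\langle1_K\,g_j\,DH^l\rangle,\qquad \beta_j=\langle1_K\,Dg_j\rangle,\qquad Y=\beta-\alpha\theta,\qquad A=E[\alpha\mid\mathcal I].$$

Let $I_n=\{-n,\dots,n-1\}^d$ and $N=(2n)^d$. Set

$$\hat A_n=\frac1N\sum_{u\in I_n}\alpha(\omega-u),\qquad \hat b_n=\frac1N\sum_{u\in I_n}\beta(\omega-u),\qquad\hat\theta_n=\hat A_n^{-1}\hat b_n .$$

For $K=\Delta$ these are the two estimators of [BD] in the window $[-n,n]^d$, since almost surely no point lies on the boundary of a lattice cell.

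For $u,v\in\mathbb Z^d$, put $Y_u(\omega)=Y(\omega-u)$, and write $u\sim v$ if $\operatorname{dist}(K+u,K+v)\le R$.

**Theorem 2 (consistency and normality).**

*(a) In both cases, almost surely on $\{\det A\ne0\}$, the matrix $\hat A_n$ is eventually invertible and $\hat\theta_n\to\theta$.*

*(b) For almost every $\omega$ there is a $\Gamma$-invariant canonical Gibbs measure $Q_\omega$, grand canonical if $P$ is, with $A(\omega)=E_{Q_\omega}\alpha$. Hence $\det A\neq0$ almost surely if $E_Q\alpha$ is invertible for every such measure $Q$ for which it is defined.*

*(c) In case (G), suppose that the $g_j$ and $\nabla H^l$ have range $R$, that $E|Y|^2<\infty$, and that $\det A\ne0$ almost surely. Put $\Sigma=\sum_{v\sim0}E[Y_0Y_v^\top\mid\mathcal I]$. Then $\sqrt N(\hat\theta_n-\theta)$ converges in distribution to the law with characteristic function*
$$a\longmapsto E\exp\big(-\tfrac12\,a^\top A^{-1}\Sigma A^{-\top}a\big).$$
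*If $P$ is ergodic under $\mathbb Z^d$, then $A$ and $\Sigma$ are constant and the limit is $\mathcal N(0,A^{-1}\Sigma A^{-\top})$.*

We use the **ergodic theorem** for a stationary $P$ in two standard forms ([G, Appendix 14.A], [K, Chapter 10]).

- If $X\in L^1$, then $N^{-1}\sum_{u\in I_n}X(\omega-u)\to E[X\mid\mathcal I_{\mathbb Z^d}]$ almost surely and in $L^1$.
- If $f$ is shift invariant and $E\langle1_\Delta|f|\rangle<\infty$, then $N^{-1}\langle1_{[-n,n]^d}f\rangle\to E[\langle1_\Delta f\rangle\mid\mathcal I_{\mathbb R^d}]$ almost surely.

## 3. Proof of Theorem 1

**(a)** Choose a cube $\Lambda=[-a,a]^d$ containing $K$ in its interior. List $\omega_\Lambda$ in random order as $x_1,\dots,x_k$. Fix $j$, and on the event $\{k\ge j\}$ condition on $\eta=\omega\setminus x_j$. Then $x_j$ has density proportional to $e^{-H_\Lambda(\eta\cup x)}$ on $\Lambda$. So the conditional mean of $Lg(x_j,\eta)$ is proportional to

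$$\int_\Lambda Lg(x,\eta)\,e^{-H_\Lambda(\eta\cup x)}\,dx=\int_\Lambda\nabla_x\big(g(x,\eta)e^{-H_\Lambda(\eta\cup x)}\big)\,dx=0 .$$

These integrals converge absolutely, almost surely, by the integrability assumption. Where $H_\Lambda$ is finite, $\eta\cup x$ is admissible by (1), and the integrands agree almost everywhere by the product rule. Where it is infinite, both vanish almost everywhere, because an absolutely continuous function has derivative zero almost everywhere on its zero set. The last equality is the fundamental theorem of calculus along axis-parallel segments, since $g=0$ on $\partial\Lambda$.

Let $F$ be bounded and $\mathcal F_{K^c}$-measurable. If $Lg(x_j,\eta)\neq0$, then $x_j\in K$ and so $F(\omega)=F(\eta)$. Hence $E[1_{\{k\ge j\}}F(\omega)Lg(x_j,\eta)]=0$. Sum over $j$. ∎

**Invariant events can be read far away.** If $P$ is stationary then, up to null sets,

$$\mathcal I_{\mathbb R^d}\subset\mathcal I_{\mathbb Z^d}\subset\mathcal F_{K^c}\qquad\text{for every compact }K.\tag{2}$$

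Indeed, approximate $B\in\mathcal I_{\mathbb Z^d}$, with error probability at most $2^{-r}$, by an event $B_r$ depending on a bounded region. A lattice translation moves this region off $K$ and leaves the error unchanged. So we may take $B_r\in\mathcal F_{K^c}$, and $B=\limsup B_r$ almost surely.

**(b)** Fix $B\in\mathcal I_{\mathbb R^d}$ and put $m(f)=E[1_B\langle1_\Delta f\rangle]$. If $f\ge0$ is shift invariant and $m(f)<\infty$, then the measure $C\mapsto E[1_B\langle1_Cf\rangle]$ is translation invariant. It is therefore $m(f)$ times Lebesgue measure. By linearity we get Campbell's formula

$$E[1_B\langle\psi f\rangle]=m(f)\int\psi\tag{3}$$

for bounded, compactly supported $\psi(x)$ and shift-invariant $f$ with $m(|f|)<\infty$.

Take any $\psi\in C_c^1(\mathbb R^d)$ with $\int\psi=1$. Then $\psi g$ satisfies the hypotheses of (a), with integrability given by (3) for the sure event. Also $L(\psi g)=\psi Lg+g\nabla\psi$. By (a), (2) and (3),

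$$0=E[1_B\langle L(\psi g)\rangle]=m(Lg)\int\psi+m(g)\int\nabla\psi=m(Lg).\qquad∎$$

## 4. Proof of Theorem 2

**(a)** The $j$th coordinate of $Y$ is the sum of the $d$ coordinates of $\langle1_KLg_j\rangle$. So $E[Y\mid\mathcal I]=0$, by Theorem 1(a) and (2) in case (G), and by Theorem 1(b) in case (S). The ergodic theorem gives, almost surely,

$$\hat A_n\to A,\qquad \hat b_n-\hat A_n\theta\to E[Y\mid\mathcal I]=0 .$$

Where $A$ is invertible, so is $\hat A_n$ eventually, and $\hat\theta_n-\theta=\hat A_n^{-1}(\hat b_n-\hat A_n\theta)\to0$. ∎

**(b)** Let $Q_\omega=P(\,\cdot\mid\mathcal I)(\omega)$ be a regular conditional probability, so that $A(\omega)=E_{Q_\omega}\alpha$. Let $\gamma_\Lambda$ be the prescribed canonical, or grand canonical, conditional law in $\Lambda$, set to zero where undefined.

A law $Q$ is $\Gamma$-invariant and Gibbs as soon as $E_Qf=0$ for the countably many functions

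$$f=1_{\{\text{not admissible}\}},\qquad f=1_C-1_C(\,\cdot-u),\qquad f=1_C-\gamma_\Lambda(C\mid\cdot\,).$$

Here $C$ runs through a countable generating algebra, $u$ through $\Gamma\cap\mathbb Q^d$, and $\Lambda$ through the cubes $[-r,r]^d$ with $r\in\mathbb N$. The other translations follow by continuity, and the other sets $\Lambda$ by (1).

Each such $f$ satisfies $E[f\mid\mathcal I]=0$. This is immediate for the first two types. For the third it follows from $E[f\mid\mathcal F_{\Lambda^c}]=0$ and (2). So almost every $Q_\omega$ satisfies all the equations. ∎

**(c)** Put $\mathcal G_u=\mathcal F_{(K+u)^c}$. Theorem 1(a), stationarity, (2) and the finite range give

$$E[Y_u\mid\mathcal G_u]=0,\qquad \mathcal I\subset\mathcal G_u,\qquad Y_v\text{ is }\mathcal G_u\text{-measurable if }v\not\sim u.\tag{4}$$

Define

$$Z_n=\frac1{\sqrt N}\sum_{u\in I_n}Y_u,\qquad V_n=\frac1N\sum_{u,v\in I_n,\ u\sim v}Y_uY_v^\top .$$

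Dropping the restriction $v\in I_n$ adds $O(n^{d-1})$ terms to the second sum, each of $L^1$ norm at most $E|Y|^2$. So $V_n\to\Sigma$ in $L^1$ by the ergodic theorem. By (4), $E[V_n\mid\mathcal I]=E[Z_nZ_n^\top\mid\mathcal I]$, so $\Sigma$ is positive semidefinite.

Let $\xi$ be a bounded $\mathcal I$-measurable vector. For $u\in I_n$ and $0\le t\le1$ put

$$X_u=\frac{\xi\cdot Y_u}{\sqrt N},\qquad T_u=\sum_{v\in I_n,\ v\sim u}X_v,\qquad W_t=\exp\Big(it\,\xi\cdot Z_n-\frac{1-t^2}2\,\xi^\top\Sigma\xi\Big).$$

Then $|W_t|\le1$. By (4), $W_te^{-itT_u}$ is $\mathcal G_u$-measurable, so $E[X_uW_te^{-itT_u}]=0$. Subtracting these zero terms and using $\sum_uX_uT_u=\xi^\top V_n\xi$, we get

$$\begin{aligned}\frac d{dt}EW_t&=E\Big[W_t\Big(t\,\xi^\top\Sigma\xi+i\sum_uX_u\Big)\Big]\\&=t\,E\big[W_t\,\xi^\top(\Sigma-V_n)\xi\big]+i\sum_uE\big[W_tX_u\big(1-itT_u-e^{-itT_u}\big)\big].\end{aligned}$$

We have $|1-iy-e^{-iy}|\le\min(2|y|,y^2)$ for real $y$. Both $|X_u|$ and $|T_u|$ are at most $M_u/\sqrt N$, where $M_u=\sum_{v\sim u}|\xi\cdot Y_v|$ has the same law as $M_0\in L^2$. Integrating over $t$ gives

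$$\Big|Ee^{i\xi\cdot Z_n}-Ee^{-\xi^\top\Sigma\xi/2}\Big|\le E\big|\xi^\top(\Sigma-V_n)\xi\big|+E\Big[M_0^2\min\Big(2,\frac{M_0}{\sqrt N}\Big)\Big].\tag{5}$$

The first term tends to zero because $V_n\to\Sigma$ in $L^1$, and the second by dominated convergence.

The left side of (5) also tends to zero for unbounded $\mathcal I$-measurable $\xi$. Indeed, replacing $\xi$ by $\xi1_{\{|\xi|\le c\}}$ changes each of its two expectations by at most $2P(|\xi|>c)$.

Take $\xi=A^{-\top}a$. By Lévy's continuity theorem, $A^{-1}Z_n$ converges to the stated law. Finally,

$$\sqrt N(\hat\theta_n-\theta)=(\hat A_n^{-1}A)\,A^{-1}Z_n,$$

and $\hat A_n^{-1}A$ tends to the identity almost surely. ∎

## 5. Correspondence with the printed statements

The proof is complete. This section records how Theorem 2 contains Propositions 3 and 5 of [BD], whose wording needs some care.

**Test functions.** We require regularity with respect to $H=\sum\theta_lH^l$. Section 4 of [BD] phrases it for each $H^l$. Their proofs apply Propositions 1 and 2 to $H$, so regularity for $H$ is the hypothesis they use.

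**Proposition 3** assumes that $E_Q\alpha$ (divided by the intensity in case (S)) is invertible for "any Gibbs measure" $Q$. Both readings of this phrase are covered.

- Suppose it includes canonical measures, or that $P$ is grand canonical. Then the proposition is Theorem 2(a) and (b). One may also restrict the hypothesis to measures not charging the empty configuration. Since $\{\omega=\emptyset\}$ is invariant, consistency then holds almost surely on $\{\omega\ne\emptyset\}$.
- Suppose it includes only grand canonical measures, while $P$ is canonical. Here [BD] rely on the premise, asserted in their Section 2, that $P$ is a mixture of grand canonical measures, which their proof takes to be stationary. Under that premise, apply Theorem 2 to almost every component and integrate.

In the second reading the premise is a real assumption. In this generality it can fail, and the conclusion can fail with it.

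To see this, take $d=1$. Call $\omega$ admissible if $\omega=\{x_k:k\in J\}$, where $J\subset\mathbb Z$ is cofinite, the $x_k$ increase, and all $x_k-k$ lie in one closed interval of length one. Let $H_\Lambda$ be $0$ on admissible configurations and $\infty$ otherwise.

The process $\{k+U+U_k:k\in\mathbb Z\}$, with independent uniform variables on $[0,1]$, is stationary and canonical. Indeed, the configuration outside $\Lambda$ reveals the cells $k+U+[0,1]$, and the points inside must fill the vacant cells.

There is no grand canonical measure. Under one, each interval $[4k,4k+3]$ would be empty with conditional probability at least $e^{-3z}$, given the outside. Infinitely many would then be empty, which admissibility forbids. So the hypothesis on grand canonical measures is vacuous, yet $g=0$ gives $\hat A_n=0$.

**Proposition 5** is the last sentence of Theorem 2(c), with invertibility supplied by (b).

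- The moment condition in [BD] is used only to obtain $E|Y|^3<\infty$, for which its two terms must be bounded separately. We need only $E|Y|^2<\infty$.
- Their proof uses ergodicity for averages over lattice translates, that is, ergodicity under $\mathbb Z^d$. Theorem 2(c) identifies the limit law with or without it.
- The printed $A^{-1}\Sigma A$ and $Y_0^iY_v^i$ are misprints for $A^{-1}\Sigma A^{-\top}$ and $Y_0^iY_v^j$.

## 6. A by-product for the shift-invariant estimator

Asymptotic normality in case (S) is left open in [BD]. Our proof allows the translates of $K$ to overlap, so it gives normality once the edge of the window is smoothed. Smoothed windows were used for intensity estimation in [CM].

**Corollary.** *In case (S), let $P$ be ergodic under $\mathbb Z^d$, let $A$ be invertible, and let the $g_j$ and $\nabla H^l$ have finite range. Choose $\psi\in C^1_c(\mathbb R^d)$ with $\sum_{u\in\mathbb Z^d}\psi(\cdot-u)=1$, and assume $\langle L(\psi g_j)\rangle\in L^2$ for all $j$. Put $w_n=\sum_{u\in I_n}\psi(\cdot-u)$, and let $\tilde\theta_n$ solve*

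$$\sum_{l=1}^p\langle w_n\,g_j\,DH^l\rangle\,\tilde\theta_{n,l}=\langle D(w_ng_j)\rangle,\qquad j=1,\dots,p.$$

*Then $\tilde\theta_n\to\theta$ almost surely, and $\sqrt N(\tilde\theta_n-\theta)$ is asymptotically centred normal.*

*Proof.* This is the estimator of type (G) for the test functions $\psi g_j$. Since $\int\psi=1$, formula (3) shows that its limit matrix is $A$. Apply Theorem 2(a) and (c). ∎

The weight $w_n$ equals $1_{[-n,n]^d}$ outside a boundary layer of fixed width. We make no claim about normality for the unsmoothed window.

## References

- [AG] M. P. Almeida and B. Gidas, A variational method for estimating the parameters of MRF from complete or incomplete data, *Ann. Appl. Probab.* 3 (1993), 103–136.
- [BD] A. Baddeley and D. Dereudre, Variational estimators for the parameters of Gibbs point process models, *Bernoulli* 19 (2013), 905–930. arXiv:1307.5971.
- [Bo] E. Bolthausen, On the central limit theorem for stationary mixing random fields, *Ann. Probab.* 10 (1982), 1047–1050.
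- [CJ] F. Comets and M. Janžura, A central limit theorem for conditionally centred random fields with an application to Markov fields, *J. Appl. Probab.* 35 (1998), 608–621.
- [CL] J.-F. Coeurjolly and F. Lavancier, Residuals and goodness-of-fit tests for stationary marked Gibbs point processes, arXiv:1002.0857.
- [CM] J.-F. Coeurjolly and J. Møller, Variational approach for spatial point process intensity estimation, *Bernoulli* 20 (2014), 1097–1125.
- [CR] J.-F. Coeurjolly and C. Renaud-Chan, Existence, properties, and parametric inference for possibly hyperuniform Gibbs perturbed lattices, arXiv:2603.01858.
- [Ded] J. Dedecker, A central limit theorem for stationary random fields, *Probab. Theory Related Fields* 110 (1998), 397–426.
- [Der] D. Dereudre, Introduction to the theory of Gibbs point processes, arXiv:1701.08105.
- [G] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988.
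- [JK] J. L. Jensen and H. R. Künsch, On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes, *Ann. Inst. Statist. Math.* 46 (1994), 475–486.
- [K] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
- [NNP] I. Nourdin, D. Nualart and G. Peccati, Quantitative stable limit theorems on the Wiener space, *Ann. Probab.* 44 (2016), 1–41.
- [S] C. Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, *Proc. Sixth Berkeley Symp.*, vol. 2 (1972), 583–602.
- [T] A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, *Theory Probab. Appl.* 25 (1980), 790–809.
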